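# Exponential Lower Bounds for the Monotone Computation of Minimum Arborescences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weight of a minimum spanning tree of an undirected graph on $n$ vertices can be computed with $O(n^3)$ operations $\min$, $\max$ and $+$. For the directed counterpart, the minimum arborescence, the known short recursions use subtraction. We prove that no monotone operations can replace it. A circuit whose gates are arbitrary nondecreasing functions of two real arguments needs $2^{\Omega(n)}$ gates to compute the minimum arborescence weight. This is optimal up to the constant in the exponent, and it holds already for graphs with $4n$ arcs. Approximation within a factor $n^{1-\epsilon}$ needs $2^{n^{\Omega(\epsilon)}}$ gates, even for weights 0 and 1, so the best factor attainable in polynomial size is $n/\log^{\Theta(1)}n$. As applications, we answer a question of Jukna, Seiwert and Sergeev with a gap of $O(N^3)$ versus $2^{\Omega(N)}$ in the number $N$ of variables, and we bound the size of monotone neural networks with arbitrary nondecreasing activations.

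## 1. Introduction

Shortest paths, sequence alignments and optimal tours are commonly found by dynamic programming. In many such algorithms the sequence of operations is fixed in advance, and each operation is a minimum, a maximum or a sum. Every intermediate quantity is then a nondecreasing function of the input. Neural networks with nonnegative weights have the same property. It is natural to ask what this property costs when the function being computed is itself nondecreasing.

We study this question for a classical problem of network optimization. Let $V=\{1,\dots,n\}$, and let $0$ be an additional vertex, the root. An *arborescence* consists of one outgoing arc from each vertex of $V$, chosen so that no cycle is formed. For nonnegative arc weights $w$, put

$$
\operatorname{arb}(w)=\min_{T}\sum_{(i\to j)\in T}w(i\to j),
$$

where $T$ ranges over the arborescences. The algorithm of Chu, Liu and Edmonds [4, 6] evaluates this function by contracting cycles and subtracting weights. Our goal is to find how many operations are needed, for exact and for approximate answers, when all operations must be nondecreasing. We first review the earlier work.

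### 1.1 Background

Jerrum and Snir [17] proved that $(\min,+)$ circuits for $\operatorname{arb}$ have size $2^{\Omega(n)}$. Jukna and Seiwert [19] proved a bound $2^{\Omega(\sqrt n)}$ for undirected spanning trees. Fomin, Grigoriev and Koshevoy [7] showed that subtraction reduces the size to $O(n^3)$ in both cases. The book [18] surveys this area.

In the undirected case, subtraction turned out to be unnecessary: Jukna and Seiwert [20] constructed a $(\min,\max,+)$ circuit of size $O(n^3)$. A lower bound for $(\min,+)$ circuits can therefore collapse when a single monotone operation is added. Jukna, Seiwert and Sergeev [22] asked whether $(\min,\max,+)$ circuits can be made substantially smaller by supplying the negated inputs $-w$.

The closest result to ours is due to Hertrich and Stargalla [14]. They extended the exponential bounds for arborescences and assignments to $(\max,+)$ circuits with multiplication by positive constants. Their proof uses Newton polytopes, so it requires every gate to compute a convex function of the input. They proposed lower bounds for approximation as a further problem. Such bounds were known for other optimization problems [13, 21].

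Circuits with arbitrary nondecreasing gates were studied by Pudlák [24] and by Haken and Cook [11]. Their lower bounds extend those for monotone Boolean circuits, which began with Razborov [25]. The largest explicit Boolean bounds known to us are about $2^{\sqrt N}$ for $N$ variables [3, 27]. Cavalar, Göös, Riazanov, Sofronova and Sokolov [2] obtained $2^{n^{1/3-o(1)}}$ for perfect matching.

The usual way to apply such bounds to an optimization problem is through its feasibility version. For example, [2] combined with the recent simulation of optimization algorithms by circuits with subtraction [30] gives a weakly exponential gap for the assignment problem. This route gives nothing exponential for arborescences, whose feasibility version is reachability and has monotone circuits of size $O(n^3)$.

### 1.2 Summary of main results

Throughout, a *monotone circuit* may use any nondecreasing functions of two real arguments as gates, including discontinuous ones.

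Our first result, Theorem 3.1, shows that the smallest monotone circuit for $\operatorname{arb}$ has size $2^{\Theta(n)}$. The lower bound holds on sparse graphs, where it is exponential in the number of variables. To our knowledge, no superpolynomial bound for $\operatorname{arb}$ was known even for $(\min,\max,+)$ circuits. The proof uses weights with exponentially many optimal arborescences, which differ from one another on widely separated scales.

Our second result, Theorem 4.1, concerns weights 0 and 1. It implies that approximation within a factor $\rho$ requires

$$
2^{\Omega\left((n/(\rho\log^4n))^{1/7}\right)}
$$

gates, once $n/(\rho\log^4 n)$ exceeds a constant. A standard $(\min,+)$ recursion attains the factor $\rho$ with $n^{O(1)}2^{O(n/\rho)}$ gates. Thus, in polynomial size, all monotone operations together improve on that recursion by at most a polylogarithmic factor in accuracy.

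Section 2 gives definitions and upper bounds. Sections 3 and 4 treat exact and approximate computation. Applications appear in Section 5, and Section 6 concludes. The two main proofs are in Appendices A and B.

## 2. Monotone circuits and arborescences

This section fixes the model and collects the elementary facts used later.

### 2.1 Monotone circuits

**Definition 2.1 (Monotone circuit).** A monotone circuit is a finite sequence of nodes. A node is an input variable, a real constant, or a gate $\varphi(g',g'')$, where $g',g''$ are earlier nodes and $\varphi:\mathbb R^2\to\mathbb R$ is nondecreasing in each argument. The last node is the output. The size is the number of gates.

We identify a node with the function of the input that it computes.

For an undirected graph $H$ on $V$, let $\operatorname{arb}_H$ be the minimum arborescence weight when the available arcs are the arcs $i\to0$ and both orientations of each edge of $H$. Thus $\operatorname{arb}=\operatorname{arb}_{K_n}$. If $H$ is cubic, $\operatorname{arb}_H$ has $4n$ variables.

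**Remark 2.1.** Replacing each node $g(w)$ by $1-g(\mathbf 1-w)$ gives another monotone circuit. Since every arborescence has $n$ arcs, the minimization and maximization problems with weights in $[0,1]$ have the same monotone complexity. This also holds for approximation with a given additive error.

### 2.2 Closed classes

Every arborescence contains an arc leaving any given nonempty subset of $V$. This observation underlies the duality theory of the problem [6, 8].

For a digraph $G$ on $V$, let $\operatorname{cl}(G)$ be the number of its *closed classes*, that is, strongly connected components that no arc leaves. Let $w_G$ equal 0 on the arcs of $G$ and 1 on all other arcs, including those into the root. Then

$$
\operatorname{arb}(w_G)=\operatorname{cl}(G). \tag{1}
$$

Indeed, each closed class must be left by an arc of weight 1. Conversely, choose one vertex in each closed class and join it to the root. Every other vertex has a path in $G$ to a chosen vertex.

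### 2.3 Upper bounds

The next bound follows from the recursion of Dreyfus and Wagner [5].

**Lemma 2.1.** *For every integer $1\le\rho\le n$, some $(\min,+)$ circuit $C$ of size $O(n^3+\rho n^23^{\lceil n/\rho\rceil})$ satisfies $\operatorname{arb}\le C\le\rho\operatorname{arb}$ for all nonnegative weights.*

*Proof.* Let $D(P,v)$ be the least weight of an arc set containing a path to $v$ from every vertex of $P$. For $|P|=1$ this is a distance, and all distances are computed with $O(n^3)$ gates. For $|P|>1$,

$$
D(P,v)=\min_{u}\ \min_{\emptyset\ne P'\subsetneq P}\big[D(P',u)+D(P\setminus P',u)+\operatorname{dist}(u,v)\big].
$$

Partition $V$ into sets $P_1,\dots,P_\rho$ of size at most $\lceil n/\rho\rceil$, and output $\sum_jD(P_j,0)$. Each summand is at most $\operatorname{arb}(w)$, and the union of the optimal arc sets contains an arborescence. ∎

We also use the following known result.

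**Theorem 2.1 (Fomin, Grigoriev and Koshevoy [7]; see also [14, 20]).** *The function $\operatorname{arb}$ has a $(\min,+,-)$ circuit of size $O(n^3)$.*

Both bounds apply to $\operatorname{arb}_H$. Give each missing arc $i\to j$ the weight $w(i\to0)$, and note that an arborescence using this arc can use $i\to0$ instead.

## 3. The case of exact computation

In this section we state the lower bound for exact computation and derive it from a structural theorem about monotone circuits.

### 3.1 The lower bound

A graph has *expansion* at least $\kappa$ if every set $U$ of at most half of its vertices is left by at least $\kappa|U|$ edges. There are explicit infinite families of cubic graphs with expansion bounded away from zero [15].

**Theorem 3.1.** *Suppose that a monotone circuit of size $s$ computes $\operatorname{arb}_H$ for all weights in $[0,1]$.*

*(i) If $H=K_n$ with $n\ge4$ even, then $s\ge(9/7)^{n/2}/(n+1)$.*

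*(ii) If $H$ is cubic with expansion at least $\kappa$, then $s\ge(18/17)^{\kappa n/15}$.*

For odd $n$, part (i) applies to $n-1$ vertices after we set $w(n\to0)=0$ and give weight 1 to all other arcs incident with $n$. Together with Lemma 2.1, this shows that the monotone complexity of $\operatorname{arb}$ is $2^{\Theta(n)}$.

Call $U\subset V$ *balanced* if $n/3<|U|\le2n/3$. For a matching $M$, let $\operatorname{cut}(M,U)$ be the number of its edges with exactly one endpoint in $U$.

**Theorem 3.2.** *Let $n\ge3$, and suppose that a monotone circuit of size $s$ computes $\operatorname{arb}_H$ for all weights in $[0,1]$. Then there are balanced sets $U_1,\dots,U_{s'}$, not necessarily distinct, with $s'\le s$, such that every matching $M$ of $H$ satisfies*

$$
\sum_{l=1}^{s'}2^{-\operatorname{cut}(M,U_l)}\ge1. \tag{2}
$$

The proof is in Appendix A. We describe here the inputs on which it tests the circuit.

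### 3.2 Weights with many optimal arborescences

Let $M=\{M_1,\dots,M_r\}$ be a matching. Given a positive vector $y\in\mathbb R^n$ and numbers $z_1,\dots,z_r>0$, define

$$
w^*(i\to l)=\begin{cases}y_i+z_j,& i\in M_j,\ l\notin M_j\text{ for some }j,\\ y_i,&\text{otherwise.}\end{cases} \tag{3}
$$

Every arborescence leaves every pair $M_j$, so

$$
\operatorname{arb}_H(w^*)\ge\sum_iy_i+\sum_{j\le r}z_j. \tag{4}
$$

Choose an exit vertex $\sigma_j\in M_j$ for each $j$. Let $T_\sigma$ be the arborescence in which each $\sigma_j$ and each unmatched vertex points to the root, while the partner of $\sigma_j$ points to $\sigma_j$. Its arc weights, indexed by their tails, form the vector

$$
x^\sigma=y+\sum_{j\le r}z_je_{\sigma_j}, \tag{5}
$$

where $e_i$ denotes a unit vector. All $2^r$ arborescences $T_\sigma$ attain the bound (4).

The proof attaches to each gate a set $U$ of vertices whose outgoing weights influence it. This set does not depend on $M$. For every $\sigma$, we find a gate with balanced $U$ whose value at $w^*$ is determined by $x^\sigma$. When $z_1\gg z_2\gg\dots\gg z_r$, such a gate detects whether an exit vertex lies in $U$. Hence it can serve only a fraction $2^{-\operatorname{cut}(M,U)}$ of the sequences $\sigma$.

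### 3.3 An illustrative example

Let $n=4$, $M_1=\{1,2\}$ and $M_2=\{3,4\}$. The table lists the four optimal arborescences and two partial sums of $x^\sigma-y$.

| $\sigma$ | $T_\sigma$ | Sum over $\{1,2\}$ | Sum over $\{1,3\}$ |
|---|---|---|---|
| $(1,3)$ | $2\to1\to0,\ 4\to3\to0$ | $z_1$ | $z_1+z_2$ |
| $(1,4)$ | $2\to1\to0,\ 3\to4\to0$ | $z_1$ | $z_1$ |
| $(2,3)$ | $1\to2\to0,\ 4\to3\to0$ | $z_1$ | $z_2$ |
| $(2,4)$ | $1\to2\to0,\ 3\to4\to0$ | $z_1$ | $0$ |

A gate has only one value at $w^*$. If it represents the contribution of the vertices 1 and 2, that value can be correct in all four rows. If it represents the contribution of 1 and 3, it can be correct in only one row.

### 3.4 Derivation of the exponential bounds

*Proof of Theorem 3.1.* We average (2) over a random matching $M$.

(i) Let $M$ be a uniformly random perfect matching, and let $U$ be balanced, with $|U|=an$. By symmetry, we may instead fix $M$ and choose $U$ uniformly among the sets of this size.

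If the vertices are included independently with probability $a$, the mean of $2^{-\operatorname{cut}}$ is $(1-a(1-a))^{n/2}\le(7/9)^{n/2}$. The size $an$ is a mode of the binomial distribution, so it has probability at least $1/(n+1)$. Therefore $\mathbb E\,2^{-\operatorname{cut}(M,U)}\le(n+1)(7/9)^{n/2}$.

(ii) Let each vertex choose a uniformly random neighbor, and let $M$ consist of the edges whose endpoints choose each other. A balanced set $U$ is left by at least $\kappa n/3$ edges. Each edge meets at most four others, so at least $\kappa n/15$ of these edges are pairwise disjoint. They belong to $M$ independently, each with probability $1/9$. Hence $\mathbb E\,2^{-\operatorname{cut}(M,U)}\le(17/18)^{\kappa n/15}$. ∎

**Remark 3.1.** Appendix A uses only two properties of the optimization problem: the feasibility of the $T_\sigma$, and inequality (4). Both persist if only cycles of length two are forbidden. That problem assigns to each vertex either its arc to the root or an incident edge, with no edge used twice. For cubic $H$, it is a restriction of an assignment problem of order $5n/2$. Thus the assignment problem also requires monotone circuits of size exponential in its order.

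## 4. The case of approximate computation

The argument of Section 3 uses arbitrarily small perturbations, so it does not apply to approximation or to Boolean inputs. In this section we treat both by means of (1).

### 4.1 Counting closed classes

For integers $n\ge3$ and $k\ge1$, put

$$
R=\lceil4k\ln n\rceil,\qquad t=100R^2,\qquad m=\Big\lfloor\frac{n}{2^{18}k^3R^2}\Big\rfloor,\qquad q=\frac1{256k^2}. \tag{6}
$$

**Theorem 4.1.** *Assume that $m>t$. Let $C$ be a monotone circuit such that $C(w_A)<C(w_B)$ for all digraphs $A,B$ on $V$ with $\operatorname{cl}(A)\le t$ and $\operatorname{cl}(B)\ge m$. Then $C$ has at least $2^k$ gates.*

The proof is in Appendix B.

**Corollary 4.1.** *Let $n\ge 3$ and $\rho\ge1$. Suppose that a monotone circuit $C$ satisfies $\operatorname{arb}\le C\le\rho\operatorname{arb}$ for all weights in $\{0,1\}$. Then $C$ has at least $2^k$ gates for every integer $k\ge1$ with*

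$$
n\ge2^{35}\rho\,k^7\ln^4n.
$$

*Proof.* Since $R\le5k\ln n$ and $200\cdot5^4<2^{17}$, we have $m\ge\lfloor200\rho R^2\rfloor>\rho t$. By (1), $C(w_A)\le\rho t<m\le C(w_B)$ for the digraphs in Theorem 4.1. ∎

Taking $k$ proportional to $\log n$ shows that polynomial size forces $\rho=\Omega(n/\log^{11}n)$. Lemma 2.1 attains $\rho=O(n/\log n)$ in polynomial size.

**Corollary 4.2.** *Fix $0<\epsilon<1$. For large $n$, a monotone circuit that approximates $\operatorname{arb}$ on weights in $\{0,1\}$ within the factor $n^{1-\epsilon}$, or with additive error $n^{1-\epsilon}$, has at least $2^{\lfloor n^{\epsilon/8}\rfloor}$ gates.*

*Proof.* Take $k=\lfloor n^{\epsilon/8}\rfloor$. The first claim follows from Corollary 4.1. For the second, note that $m=n^{1-5\epsilon/8+o(1)}$ and $t=n^{\epsilon/4+o(1)}$. Thus $m-t>2n^{1-\epsilon}$ for large $n$, and Theorem 4.1 applies. ∎

### 4.2 Random stars and partial colorings

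The proof of Theorem 4.1 uses two random digraphs.

- **The digraph $A$.** Choose a uniformly random set of $t$ centers in $V$. Every other vertex independently sends one arc to a uniformly random center. Then $\operatorname{cl}(A)=t$.
- **The digraph $B$.** Give the vertices independent labels $\chi(v)$. The label is $*$ with probability $1-q$, and is each of the colors $1,\dots,m$ with probability $q/m$. For $u\ne v$, include $u\to v$ if $\chi(u)=*$ or $\chi(u)=\chi(v)$. Every nonempty color class is a closed class of $B$.

We follow Razborov's method of approximations [25]. The new ingredient is a sunflower lemma for this pair of distributions, Lemma B.2. It rests on the two ways in which $B$ can contain an arc. When a tail occurs rarely in a given family of subgraphs of $A$, we ask that it have the label $*$. Tails that occur often are few, and we expose their labels in advance. For those that are colored, we ask that the head have the same color.

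## 5. Applications

In this section we apply the bounds to three more familiar models.

### 5.1 Dynamic programming with negated inputs

The next statement answers the question of [22].

**Corollary 5.1.** *There are explicit minimization problems with $N$ weights that have $(\min,\max,+)$ circuits of size $O(N^3)$ when the negated weights are available as inputs, and require size $2^{\Omega(N)}$ otherwise.*

*Proof.* Take $\operatorname{arb}_H$ for cubic expanders $H$. Theorem 3.1(ii) gives the lower bound. For the upper bound, compute both $g$ and $-g$ for each node $g$ of the circuit in Theorem 2.1, using $-\min(a,b)=\max(-a,-b)$. ∎

The order of the exponent cannot be improved, since minimization over any family of subsets of an $N$-element set takes $O(N2^N)$ gates.

### 5.2 Monotone neural networks

Consider a network in which each neuron applies a nondecreasing activation to an affine combination of earlier values with nonnegative coefficients. We also allow minima and maxima of a bounded number of such combinations. A network with $s$ neurons and $N$ inputs gives a monotone circuit of size $O(s(s+N))$.

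By Theorem 3.1(ii) and Remark 2.1, the maximum arborescence weight on cubic expanders requires $2^{\Omega(N)}$ such neurons. By Theorem 2.1, a ReLU network with signed weights needs only $O(N^3)$. Earlier separations were proved for threshold activations [23] and for maxout neurons [14].

On complete graphs, Corollary 4.2 gives a bound $2^{n^{\Omega(\epsilon)}}$ even when an additive error $n^{1-\epsilon}$ is allowed. This applies in particular to the circuits with scalar multiplication for which [14] asks for approximation lower bounds.

### 5.3 Boolean circuits

The property $\operatorname{cl}(G)\le t$ is preserved when arcs are added, and it can be tested in linear time. For a Markov chain, it says that there are at most $t$ recurrent classes. Apply Theorem 4.1 to the dual of a monotone Boolean circuit for this property. For a suitable $t=n^{2/7+o(1)}$, the circuit must have at least $2^{n^{1/7-o(1)}}$ gates.

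## 6. Conclusion

The operation $\max$ makes undirected spanning trees easy for dynamic programming. We have shown that no set of binary monotone operations does the same for arborescences. Exact computation takes $2^{\Theta(n)}$ gates, and polynomial size permits only the approximation factor $n/\log^{\Theta(1)}n$.

Two quantitative gaps remain. The base of the exponential in Theorem 3.1 is smaller than the bases known for the more restricted circuits of [14, 17], and we do not know its optimal value. Also, the exponent $1/7$ in the approximation bound does not match Lemma 2.1. In particular, we prove the bound $2^{\Omega(n)}$ for real weights only.

## Appendix A. Proof of Theorem 3.2

We use the following notation.

- $Q=(0,1/2)^n$, and $\mathbf 1$ is the vector of ones.
- For $x\in Q$, the weighting $\beta(x)$ gives weight $x_i$ to every arc with tail $i$.
- For an arborescence $T$, the weighting $\alpha_T(x)$ gives weight $x_i$ to the arc of $T$ with tail $i$, and weight 1 to all arcs outside $T$. Thus $\beta(x)\le\alpha_T(x)$.
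- For a node $g$, put $g_0(x)=g(\beta(x))$ and $g_T(x)=g(\alpha_T(x))$.
- $\mathcal F$ is the finite family of all functions $g_0$ and $g_T$. They are nondecreasing on $Q$.

The proof has four steps. Step 1 finds a set on which the functions in $\mathcal F$ behave uniformly. Step 2 chooses the scales $z_j$. Step 3 assigns a gate to each sequence $\sigma$, and Step 4 counts the sequences assigned to one gate.

### Step 1: A regular set

**Lemma A.1.** *There are a number $\eta>0$, a compact set $\Omega\subset(\eta,1/2-\eta)^n$ of positive measure, and sets $E(f)\subset V$ for $f\in\mathcal F$, with the following properties.*

*(a) Every $f\in\mathcal F$, as a function on $Q$, is continuous at each point of $\Omega$.*

*(b) If $x\in\Omega$ and $0<\tau\le\eta$, then $f(x-\tau e_i)<f(x)$ for $i\in E(f)$, and $f(x-\tau e_i)=f(x)$ for $i\notin E(f)$.*

*(c) Any $f,f'\in\mathcal F$ agree either everywhere or nowhere on $\Omega$. In the first case, $E(f)=E(f')$.*

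*Proof.* A nondecreasing function $f$ is continuous at $x$ whenever $\tau\mapsto f(x+\tau\mathbf 1)$ is continuous at $0$. Its discontinuities therefore form a Borel set that meets each line parallel to $\mathbf 1$ in countably many points. By Fubini's theorem, $f$ is continuous almost everywhere, and hence measurable.

Fix a positive integer $p$, sets $E(f)$, and an equivalence relation on $\mathcal F$. Consider the points $x\in(1/p,1/2-1/p)^n$ such that:

- every $f\in\mathcal F$ is continuous at $x$;
- $f(x)=f'(x)$ exactly when $f$ and $f'$ are equivalent;
- $f(x-e_i/p)=f(x)$ for $i\notin E(f)$;
- $f(x-e_i/p')<f(x)$ for $i\in E(f)$ and all integers $p'\ge p$.

As the data vary, we obtain countably many measurable sets. By monotonicity, they cover all common continuity points of $\mathcal F$. One of them has positive measure. Let $\Omega$ be a compact subset of it with positive measure, and put $\eta=1/p$. This gives (a), (b) and the first assertion of (c).

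Translation is continuous in $L^1$. Hence, for each $i$ and all small $\tau>0$, there is $x\in\Omega$ with $x-\tau e_i\in\Omega$. If $f=f'$ on $\Omega$, then (b) at this point shows that $i\in E(f)$ if and only if $i\in E(f')$. ∎

Let $U_1,\dots,U_{s'}$ be the list of sets $E(g_0)$, with one entry for each gate $g$ for which this set is balanced. The list does not depend on a matching.

### Step 2: The choice of scales

Compactness and property (a) have three consequences.

First, the quantity

$$
\omega(\tau)=\sup\{f(x+\tau\mathbf 1)-f(x):f\in\mathcal F,\ x\in\Omega\},\qquad0<\tau\le\eta,
$$

tends to zero with $\tau$. Otherwise, a convergent sequence of points of $\Omega$ would contradict continuity at its limit.

Second, there is $\gamma>0$ such that any two functions in $\mathcal F$ either agree on $\Omega$ or differ by at least $\gamma$ at every point of $\Omega$.

Third, for every $0<\tau\le\eta$ there is $d(\tau)>0$ such that

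$$
f(x+\tau e_i)-f(x)\ge d(\tau)\quad\text{whenever }i\in E(f)\text{ and }x,\,x+\tau e_i\in\Omega. \tag{7}
$$

Indeed, this difference is continuous and positive on the compact set $\Omega\cap(\Omega-\tau e_i)$.

Choose $0<z_1\le\eta$ so small that $\omega(z_1)<\gamma$ and

$$
\operatorname{vol}\big(\Omega\setminus(\Omega-v)\big)<2^{-n}\operatorname{vol}(\Omega)\quad\text{whenever }\|v\|_\infty\le z_1. \tag{8}
$$

Then choose $z_1\ge z_2\ge\dots\ge z_n>0$ successively so that

$$
\omega(z_{j+1})<d(z_j). \tag{9}
$$

Now fix a matching $M=\{M_1,\dots,M_r\}$. There are $2^{r+1}-1<2^n$ vectors $\sum_{j\le l}z_je_{\sigma_j}$ with $0\le l\le r$ and $\sigma_j\in M_j$. Each has maximum norm at most $z_1$. By (8), there is a point $y$ such that

$$
y+\sum_{j\le l}z_je_{\sigma_j}\in\Omega\quad\text{for all }0\le l\le r\text{ and all }\sigma. \tag{10}
$$

Define $w^*$ and $x^\sigma$ by (3) and (5). All these weights lie in $[0,1]$.

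### Step 3: Assigning a gate to each exit sequence

**Lemma A.2.** *For every $\sigma$ there is a gate $g$ such that $E(g_0)$ is balanced and $g_0(x^\sigma)=g(w^*)$.*

*Proof.* Write $T=T_\sigma$ and $x=x^\sigma$. Then $x\in\Omega$ and $w^*\le\alpha_T(x)$. For each node $g$, define

$$
S(g)=\{i\in V:\ g_T(x-\tau e_i)<g(w^*)\text{ for all }0<\tau\le\eta\}.
$$

If $g$ is the output, then (4) gives $g_T(x-\tau e_i)\le\sum_lx_l-\tau<g(w^*)$. So $S(g)=V$.

If $g$ is a constant, then $S(g)$ is empty. If $g$ is an input variable, then $i\in S(g)$ is possible only when the corresponding arc has tail $i$. In both cases $|S(g)|\le1\le n/3$.

For a gate $g=\varphi(g',g'')$, we have $S(g)\subset S(g')\cup S(g'')$. To see this, let $i$ lie in neither set. For all sufficiently small $\tau$,

$$
g'_T(x-\tau e_i)\ge g'(w^*),\qquad g''_T(x-\tau e_i)\ge g''(w^*).
$$

Applying $\varphi$ shows that $i\notin S(g)$.

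As in the classical decomposition arguments [16, 29], take the first node $g$ with $|S(g)|>n/3$. It is a gate, and $S(g)$ is balanced.

Since $S(g)$ is nonempty, continuity at $x$ gives $g_T(x)\le g(w^*)$. The reverse inequality follows from $w^*\le\alpha_T(x)$. Thus $g_T(x)=g(w^*)$, and $S(g)=E(g_T)$ by Lemma A.1(b).

Finally, $w^*\le\beta(x+z_1\mathbf 1)$, so

$$
g_0(x)\le g_T(x)=g(w^*)\le g_0(x+z_1\mathbf 1)\le g_0(x)+\omega(z_1)<g_0(x)+\gamma.
$$

By the choice of $\gamma$, the functions $g_0$ and $g_T$ agree on $\Omega$. Hence $g_0(x)=g(w^*)$, and Lemma A.1(c) gives $E(g_0)=E(g_T)=S(g)$. ∎

### Step 4: Counting

Assign to each $\sigma$ a gate provided by Lemma A.2. Suppose that $\sigma\ne\sigma'$ receive the same gate $g$. Put $U=E(g_0)$, and let $j$ be the first index at which the sequences differ. We claim that $U$ does not cut $M_j$.

Otherwise, we may assume that $\sigma_j\in U$ and $\sigma'_j\notin U$. Put $p=y+\sum_{l<j}z_le_{\sigma_l}$. By (10), the points $p$, $p+z_je_{\sigma_j}$ and $p+z_je_{\sigma'_j}$ lie in $\Omega$. Monotonicity and (7) give

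$$
g_0(x^\sigma)\ge g_0(p+z_je_{\sigma_j})\ge g_0(p)+d(z_j).
$$

Lemma A.1(b) gives $g_0(p+z_je_{\sigma'_j})=g_0(p)$. Therefore

$$
g_0(x^{\sigma'})\le g_0(p+z_je_{\sigma'_j}+z_{j+1}\mathbf 1)\le g_0(p)+\omega(z_{j+1}).
$$

By (9), $g_0(x^{\sigma'})<g_0(x^\sigma)$. But both numbers equal $g(w^*)$. This contradiction proves the claim.

It follows that a sequence assigned to $g$ is determined by its entries on the edges not cut by $U$. So $g$ receives at most $2^{r-\operatorname{cut}(M,U)}$ of the $2^r$ sequences. Summing over the gates gives (2). ∎

## Appendix B. Proof of Theorem 4.1

We begin with two lemmas. The parameters are those of (6), and $A$, $B$, $\chi$ are as in Section 4.2. The assumption $m>t$ implies $n\ge2^{18}k^3R^2$. Also $k\le R$.

**Lemma B.1 (Suen's inequality [28], in the form of Janson [12, Theorem 3]).** *Let finitely many events $E_i$ be indexed by the vertices of a graph. Assume that any two disjoint subfamilies with no edge between them are independent. Put*

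$$
\mu=\sum_i\mathbb P(E_i),\qquad\Delta=\sum_{\{i,j\}:\,i\sim j}\mathbb P(E_i\cap E_j),\qquad\delta=\max_i\sum_{j\sim i}\mathbb P(E_j).
$$

*Then the probability that no $E_i$ occurs is at most $\exp(-\min\{\mu^2/(8\Delta),\ \mu/(6\delta),\ \mu/2\})$.*

A *star forest* is a set of arcs within $V$ whose tails are distinct and none of whose heads is a tail. Every subset of $A$ is a star forest.

**Lemma B.2.** *Let $K$ be a star forest, and let $F$ be a random star forest with $K\subset F$ and $|F|\le2k$. Suppose that every arc set $J$ disjoint from $K$ satisfies*

$$
\mathbb P(J\subset F)\le(2/t)^{|J|}(t/n)^{h(J)}, \tag{11}
$$

*where $h(J)$ is the number of heads of $J$ that are not heads of $K$. Then the probability that $B$ contains $K$ but contains no member of the support of $F$ is at most $2e^{-R}$.*

*Proof.* **Step 1: Exposing the frequent tails.** Put $\theta=1/(128kR)$. By (6),

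$$
\frac{6R}{n}\le\frac{6Rm}{qn}\le\theta. \tag{12}
$$

Let $P$ be the set of vertices that are tails of $F\setminus K$ with probability greater than $\theta$. It contains no vertex of $K$, and $|P|\le2k/\theta=R/q$. Let $X$ consist of $P$ and the vertices of $K$, and let $W=\{v\in P:\chi(v)\ne*\}$.

We have $\mathbb E\,2^{|W|}=(1+q)^{|P|}\le e^R$. Hence

$$
\mathbb P(|W|>3R)\le e^R8^{-R}\le e^{-R}.
$$

The labels on $X$ determine both $W$ and whether $K\subset B$. Fix these labels so that $K\subset B$ and $|W|\le3R$. It suffices to bound the conditional probability of failure by $e^{-R}$. From now on, only the labels outside $X$ are random.

**Step 2: Prescribing the remaining labels.** Call $F$ *regular* if its arcs with tails in $W$ have distinct heads, all outside $X$. A tail of $K$ cannot be a head of $F$. So regularity can fail in only three ways, whose probabilities are bounded by (11).

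- Two vertices of $W$ point to the same vertex, which is not a head of $K$. The probability is at most $\frac{(3R)^2}{2}\cdot n\cdot\frac4{tn}=0.18$.
- A vertex of $W$ points to a head of $K$. The probability is at most $3R\cdot2k\cdot2/t\le0.12$.
- A vertex of $W$ points into $P$. The probability is at most $3R\cdot256k^2R\cdot2/n<0.01$.

Thus $F$ is regular with probability at least $1/2$. Let $\nu$ be its distribution conditioned on regularity. This conditioning increases probabilities by a factor of at most 2.

For $F$ in the support of $\nu$, let $E_F$ be the event that

- $\chi(u)=\chi(v)$ for each arc $v\to u$ of $F$ with $v\in W$, and
- $\chi(v)=*$ for each tail $v$ of $F\setminus K$ outside $P$.

Let $I(F)$ be the set of heads in the first condition. Let $D(F)$ consist of $I(F)$ and the tails in the second condition. The event $E_F$ prescribes exactly one label at each vertex of $D(F)$. This set is disjoint from $X$ and has at most $2k$ elements.

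The tails in $P\setminus W$ already have the label $*$, so $E_F$ implies $F\subset B$. If some $D(F)$ is empty, failure is impossible. We may therefore assume that all these sets are nonempty.

**Step 3: Estimating overlaps.** Write $F'\sim F$ if $D(F')$ meets $D(F)$, including the case $F'=F$. For $u\notin X$, the definition of $P$ and (11), (12) give

$$
\nu\{F':u\in D(F')\}\le2(\theta+6R/n)\le4\theta.
$$

Consequently,

$$
\nu\{F':F'\sim F\}\le8k\theta. \tag{13}
$$

For $S\subset I(F)$, sum (11) over the choices of a tail in $W$ for each vertex of $S$. This gives

$$
\nu\{F':S\subset I(F')\}\le2(6R/n)^{|S|}. \tag{14}
$$

Put

$$
r(F,F')=\frac{\mathbb P(E_F\cap E_{F'})}{\mathbb P(E_F)\,\mathbb P(E_{F'})}.
$$

This ratio is zero if the two prescriptions conflict. Otherwise, each common label $*$ contributes a factor $(1-q)^{-1}$, and each common color contributes $m/q$. Since $(1-q)^{-2k}\le2$, we get $r(F,F')\le2(m/q)^{|I(F)\cap I(F')|}$. By (12)–(14),

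$$
\begin{aligned}
\sum_{F'\sim F}\nu(F')\,r(F,F')
&\le16k\theta+4\sum_{\emptyset\ne S\subset I(F)}\Big(\frac{6Rm}{qn}\Big)^{|S|}\\
&\le16k\theta+4\big((1+\theta)^{2k}-1\big)\le32k\theta=\frac1{4R}.
\end{aligned} \tag{15}
$$

**Step 4: Applying Suen's inequality.** The term $F'=F$ in (15) shows that $2R\,\nu(F)/\mathbb P(E_F)\le1/2$. For each $F$, toss an independent coin with this success probability. Let $E'_F$ be the event that $E_F$ occurs and the coin succeeds. Then $\mathbb P(E'_F)=2R\,\nu(F)$.

The relation $\sim$ between distinct forests defines a graph to which Lemma B.1 applies. By (13) and (15),

$$
\mu=2R,\qquad\delta\le2R\cdot8k\theta=\frac18,\qquad\Delta\le\frac12\cdot\frac{(2R)^2}{4R}=\frac R2.
$$

Hence the probability that no $E'_F$ occurs is at most $e^{-R}$. ∎

Lemma B.2 is a robust sunflower statement in the sense of Rossman [26]. A lemma of this kind for matchings and two-colorings appears in [2]. In the proof below, the choice of a maximizing core is the spreadness argument of [1]. The removal of nested threshold sets follows the treatment of real gates in [9, 10].

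*Proof of Theorem 4.1.* Suppose that $C$ has $s<2^k$ gates. Write $g(G)$ for $g(w_G)$, and put $\varepsilon=2e^{-R}\le2n^{-4k}$.

We process the nodes in order and maintain subsets $\mathcal A$ and $\mathcal B$ of the supports of $A$ and $B$. Initially they are the whole supports. Probabilities always refer to the original distributions.

**Induction statement.** For every processed node $g$ and every $A\in\mathcal A$, there is $K\subset A$ with $|K|\le k$ such that

$$
B\in\mathcal B,\quad K\subset B\quad\Longrightarrow\quad g(B)\le g(A). \tag{16}
$$

This property persists when $\mathcal A$ and $\mathcal B$ shrink. At each gate, we will remove probability at most $2^{-k}$ from $\mathcal A$ and at most $n^{2k}\varepsilon$ from $\mathcal B$.

**Basis.** If $g$ is the variable of an arc $a\in A$, take $K=\{a\}$. For any other variable, $g(A)=1$, and we take $K=\emptyset$. The empty set also works for constants.

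**Induction step.** Let $g=\varphi(g',g'')$. For $A\in\mathcal A$, let $F(A)$ be the union of the sets provided for $g'$ and $g''$. Then $|F(A)|\le2k$, and (16) holds for $g$ with $F(A)$ in place of $K$. Define

$$
Y(K,A)=\{B\in\mathcal B:\ K\subset B,\ g(B)>g(A)\}.
$$

Call $A\in\mathcal A$ *bad* if $\mathbb P(Y(K,A))>\varepsilon$ for every $K\subset A$ with $|K|\le k$. We claim that the bad digraphs have total probability at most $2^{-k}$.

Suppose otherwise. For an arc set $K$ with $h$ distinct heads, put $\pi(K)=t^{-|K|}(t/n)^h$. The construction of $A$ gives $\mathbb P(K\subset A)\le\pi(K)$. Choose $K$ to maximize

$$
Z(K)=\frac{\mathbb P\big(A\text{ is bad and }K\subset F(A)\big)}{2^{|K|}\,\pi(K)}.
$$

Since $2^{-|K|}\ge Z(K)\ge Z(\emptyset)>2^{-k}$, the set $K$ is a star forest with fewer than $k$ arcs.

Condition on the event that $A$ is bad and $K\subset F(A)$. The inequalities $Z(K\cup J)\le Z(K)$ say that the random forest $F(A)$ satisfies (11).

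Among the digraphs $A$ in this event, choose $A^*$ with the largest value of $g$. If $B\in Y(K,A^*)$, then $g(B)>g(A)$ for every $A$ in the event. So $B$ contains $K$ but none of the corresponding sets $F(A)$. Lemma B.2 gives $\mathbb P(Y(K,A^*))\le\varepsilon$. This contradicts the badness of $A^*$ and proves the claim.

Remove the bad digraphs from $\mathcal A$. For fixed $K$, the sets $Y(K,A)$ are nested as $A$ varies. For every $K$ with $|K|\le k$, mark the largest of these sets that has probability at most $\varepsilon$, if there is one. Remove all marked sets from $\mathcal B$. There are at most $n^{2k}$ choices of $K$, so the removed probability is at most $n^{2k}\varepsilon$. Property (16) now holds for $g$.

**The output.** Since $s2^{-k}<1$, some digraph $A$ remains in $\mathcal A$. Let $K\subset A$ satisfy (16) for the output. Each of the following three events has probability at most $1/4$.

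- The digraph $B$ has been removed. The probability is at most $s\,n^{2k}\varepsilon\le2^{k+1}n^{-2k}$.
- The set $K$ is not contained in $B$. Then some tail of $K$ is colored, which has probability at most $kq$.
- Some color is missing. Since $qn/m\ge R$, the probability is at most $me^{-qn/m}\le n^{-3}$.

Hence some $B\in\mathcal B$ contains $K$ and has $\operatorname{cl}(B)\ge m$. By (16), $C(w_B)\le C(w_A)$. Since $\operatorname{cl}(A)=t$, this contradicts the hypothesis on $C$. ∎
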